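\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\kk}{\Bbbk}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{data}[theorem]{Data}
\newtheorem{example}[theorem]{Example}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{chunk}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title[Syzygies of complete symmetric varieties]{Syzygies of complete symmetric varieties and of blowup algebras associated to a matrix}
\author{Claude}
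\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a complete symmetric variety in characteristic zero; for example, the variety of complete collineations, the variety of complete quadrics, or the wonderful compactification of an adjoint group. Chiriv\`\i{} and Maffei proved that every ample line bundle embeds $X$ as a projectively normal variety.

This paper treats the equations and the higher syzygies of these embeddings. The homogeneous ideal of $X$ is always generated by quadrics. A tensor product of $p$ ample line bundles has property $N_p$; and, if $2\le p$, then its ring of sections is a Koszul algebra. None of these bounds depends on the group, the involution, or the dimension. The same conclusions hold for the special fiber ring of a product of determinantal ideals of a generic, symmetric, or alternating matrix, provided that every size occurs at least $p$ times. The Rees algebra of such a product is of fiber type.
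\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

Let $\kk$ be an algebraically closed field of characteristic zero and $\Phi$ be an $f\times g$ matrix of indeterminates, with $g\le f$. Kustin \cite{Ku} assembles a family of complexes from the exterior powers $\bigwedge^a\Phi$, and he names the resolution of Rees algebras and special fiber rings among their uses. The exterior powers of $\Phi$ have blowup algebras of their own, namely those of the ideals
\begin{equation}\label{I}
I=I_1(\Phi)^{\gamma_1}I_2(\Phi)^{\gamma_2}\cdots I_g(\Phi)^{\gamma_g}.
\end{equation}
The equations of these algebras are delicate. For a single ideal $I_a(\Phi)$ of non-maximal minors, the special fiber ring usually needs cubic equations; see \cite{BCV,HPPRS}. If all of the exponents are positive, then the special fiber ring of $I$ is a homogeneous coordinate ring of the variety of complete collineations, which is the closure of the image of $\Phi\mapsto([\Phi],[\bigwedge^2\Phi],\dots,[\bigwedge^g\Phi])$.

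When $f=g$, this variety is one of the \emph{complete symmetric varieties} of De Concini and Procesi \cite{DP}. These are the wonderful compactifications $X$ of the spaces $G/H$, where $G$ is semisimple and $H$ is the normalizer of the fixed subgroup of an involution. They include the complete quadrics, the complete skew forms, and the wonderful compactification of each adjoint group.

One would like the projective embeddings of $X$ to behave like those of a flag variety. A flag variety is projectively normal, it is defined by quadrics by a theorem of Kostant, and its coordinate rings are Koszul \cite{IM,Be}. The $p$-th power of an ample line bundle has property $N_p$ on a projective space \cite{Gr}, on a flag variety of type $A$ \cite{Ma}, and on a product of projective spaces \cite{HSS}. For $X$, projective normality was a question of Faltings. It was proved by Kannan \cite{Ka} for groups and by Chiriv\`\i{} and Maffei \cite{CM2} in general. Beyond that point one has the theorems on adjoint line bundles of Ein and Lazarsfeld \cite{EL} and Pareschi \cite{Pa}; but these need a power of an ample line bundle which exceeds $\dim X$.

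We prove bounds which do not depend on $X$. Let $X$ be any complete symmetric variety, $L$ be a tensor product of $p$ ample line bundles on $X$, with $1\le p$, and $R=\bigoplus_{0\le q}\HH^0(X,L^{q})$. Then
\begin{gather}
\label{P1}\text{$R$ has property $N_p$; in particular, $R$ is always defined by quadrics;}\\
\label{P2}\text{for every $i$, the $i$-th syzygies of $R$ are generated in degrees at most $3i$; and}\\
\label{P3}\text{if $2\le p$, then $R$ is a Koszul algebra.}
\end{gather}
As far as we know, the assertion about quadrics is new even for complete quadrics and complete collineations. The same three statements hold for the special fiber ring of (\ref{I}) when every exponent is at least $p$; and
\begin{equation}\label{P4}
\text{if all exponents are positive, then the Rees algebra of (\ref{I}) is of fiber type.}
\end{equation}
All of this is deduced from Theorem~\ref{main} and its proof. That theorem is a statement about multigraded commutative rings, and no group appears in it.

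We work in the Cox ring $C$ of $X$. The equations $s_1,\dots,s_r$ of the boundary divisors form a regular sequence in $C$, and $K=C/(s_1,\dots,s_r)$ is a multihomogeneous coordinate ring of a flag variety. A presentation of $C$ is known \cite{CM1,Br}. It does not pass to $R$, because the degrees of the $s_l$ usually lie outside the nef cone. Nor does it help to degenerate $C$ to $K[s_1,\dots,s_r]$, because the corresponding degeneration of $R$ need not even be generated in degree one.

Instead, we study the ideal $\fb$ of $C$ which is generated by the sections of one generator of the nef cone. The theorem of Chiriv\`\i{} and Maffei turns $\fb$ into a kind of monomial ideal, and the sign pattern of a Cartan matrix makes $\fb$ free over $\kk[s_1,\dots,s_r]$. Thus $\fb$ may be resolved over $K$. The outcome is Lemma~\ref{key}: every coordinate of the degree of a minimal $n$-th syzygy of $\fb$ exceeds that of the generators by at most $n+1$. The rest is homological algebra.

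Several steps have precedents. The least element in Observation~\ref{free} comes from the argument which shows that dominant weights have meets \cite{St}, and the weights which survive in Lemma~\ref{key} are relatives of the ``low triples'' of \cite{CM2}. The passage from a slope bound to $N_p$ is modeled on Bruns, Conca, and R\"omer \cite{BCR}; but we use a complex which is exact only in large degrees, in the spirit of \cite{BES}. The induction which gives the Koszul property is modeled on Conca, Herzog, Trung, and Valla \cite{CHTV}.

The rings $C$ are described in \ref{data}, and examples are given in \ref{sym}, \ref{mat}, and \ref{toric}. The ideal $\fb$ is resolved in Section~\ref{S4}, and its Koszul homology is bounded in Section~\ref{S5}. Assertions (\ref{P1})--(\ref{P4}) are proved in Section~\ref{S6}.

\section{Conventions and preliminary results.}

\subsection{Ground rules.}

\begin{chunk}
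The field $\kk$ is algebraically closed of characteristic zero, rings are commutative, and an unadorned $\otimes$ of modules is taken over $\kk$. The lattice $\Lambda=\mathbb Z^m$ has standard basis $\omega_1,\dots,\omega_m$, and $\rho=\omega_1+\dots+\omega_m$. \emph{All inequalities between vectors are coordinatewise.} We write $|\lambda|$ for the sum of the coordinates of $\lambda$, $\lambda\vee\mu$ for the coordinatewise maximum, and $\lambda^+$ for $\lambda\vee0$. If $M$ is $\Lambda$-graded, then $M(\mu)_\lambda=M_{\lambda+\mu}$ and $M_{\ge\nu}=\bigoplus_{\nu\le\lambda}M_\lambda$.
\end{chunk}

\begin{chunk}
Let $R$ be a standard graded $\kk$-algebra and $M$ be a finitely generated graded $R$-module. The largest degree of $\Tor^R_i(M,\kk)$ is written $t_i(M)$. The algebra $R$ is \emph{Koszul} if $t_i(\kk)\le i$ for all $i$. It has \emph{property $N_p$} if
$$\Tor_i^{\Sym R_1}(R,\kk)_{i+q}=0\quad\text{for $1\le i\le p$ and $2\le q$.}$$
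Thus $N_1$ says that $R$ is defined by quadrics. Koszul algebras have property $N_1$.
\end{chunk}

\begin{chunk}\label{hyper}
Let $\cdots\to M_1\to M_0\to M\to0$ be an exact sequence of graded modules. If $\Tor_i(M,\kk)$ is non-zero in some degree, then there is an $n$, with $0\le n\le i$, for which $\Tor_{i-n}(M_n,\kk)$ is non-zero in that degree.
\end{chunk}

\subsection{Multigraded Koszul algebras.}

An $\mathbb N^m$-graded algebra is called Koszul if it is standard graded and Koszul for the total degree.

\begin{chunk}\label{flag}
If $L_1,\dots,L_m$ are globally generated line bundles on a flag variety $Y$, then
$$\bigoplus_{0\le\nu}\HH^0(Y,L_1^{\nu_1}\otimes\cdots\otimes L_m^{\nu_m})$$
is Koszul; see \cite{IM,Be} or \cite[Sect.~3.5]{BK}. This ring is the quotient of $\Sym(\bigoplus_j\HH^0(Y,L_j))$ which retains only the Cartan component in each multidegree.
\end{chunk}

The next result is known; compare \cite{Bl}. We supply a proof of the form that is needed here.

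\begin{proposition}\label{trunc}
Let $K$ be an $\mathbb N^m$-graded Koszul algebra and $0\le\nu$. Then $\Tor_n^K(K_{\ge\nu},\kk)$ is concentrated in the degrees $\nu+\kappa$ with $0\le\kappa$ and $|\kappa|=n$.
\end{proposition}

\begin{proof}
Call a module with this property $\nu$-linear. The module $K$ is $0$-linear. Assume that $K_{\ge\nu}$ is $\nu$-linear, fix $j$, and consider
$$0\to K_{\ge\nu+\omega_j}\to K_{\ge\nu}\to M\to0.$$
The ring $K'=K/K_{\ge\omega_j}$ is an algebra retract of the Koszul algebra $K$; hence it has a linear resolution over $K$ by \cite[Prop.~1.4]{OHH}. In the minimal resolution of $K_{\ge\nu}$, the degrees with $j$-th coordinate $\nu_j$ form a $\nu$-linear $K'$-free resolution of $M$. Therefore $M$ is $\nu$-linear over $K$, by \ref{hyper}. It follows that $\Tor_n^K(K_{\ge\nu+\omega_j},\kk)$ lives in total degrees at most $|\nu|+n+1$. On the other hand, each of its degrees has the form $\nu+\omega_j+\kappa$ with $0\le\kappa$ and $n\le|\kappa|$.
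\end{proof}

\subsection{Koszul homology.}

\begin{chunk}
Let $W$ be a finite dimensional space of elements of degree $\delta$ in a $\Lambda$-graded ring, and $M$ be a graded module. We write $\HH_n(W;M)_\lambda$ for the homology of
$$\textstyle\bigwedge^{n+1}W\otimes M_{\lambda-(n+1)\delta}\xrightarrow{\ \partial\ }\bigwedge^{n}W\otimes M_{\lambda-n\delta}\xrightarrow{\ \partial\ }\bigwedge^{n-1}W\otimes M_{\lambda-(n-1)\delta}.$$
The module $\HH_n(W;M)$ is annihilated by $W$, and it is zero for $n<0$.
\end{chunk}

\begin{observation}\label{chase}
Let $0\to Y'\to E\xrightarrow{\pi}Y$ be an exact sequence of graded modules.
\begin{enumerate}[\rm(a)]
\item If $\pi$ is onto in degree $\lambda-(n+1)\delta$, and $\HH_n(W;Y)_\lambda$ and $\HH_{n-1}(W;E)_\lambda$ are zero, then $\HH_{n-1}(W;Y')_\lambda=0$.
\item If $\pi$ is onto in degree $\lambda-n\delta$, and $\HH_{n-1}(W;Y')_\lambda$ and $\HH_{n}(W;E)_\lambda$ are zero, then $\HH_{n}(W;Y)_\lambda=0$.
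\end{enumerate}
\end{observation}

\begin{proof}
(a). Write a cycle $z$ of $Y'$ as $\partial w$, with $w$ in $\bigwedge^nW\otimes E$. The cycle $\pi w$ is a boundary; so $\pi w=\pi\partial u$ for some $u$. Then $w-\partial u$ has coefficients in $Y'$, and its boundary is $z$.

(b). Lift a cycle $z$ of $Y$ to $w$ in $\bigwedge^nW\otimes E$. The cycle $\partial w$ of $Y'$ equals $\partial w'$ for some $w'$ in $\bigwedge^nW\otimes Y'$. The cycle $w-w'$ is a boundary, and it maps to $z$.
\end{proof}

The following vanishing is due to Green \cite{Gr} for $m=1$; see \cite{HSS} for products.

\begin{proposition}\label{green}
Let $S=\Sym(W_1\oplus\dots\oplus W_m)$, where $W_j$ is a non-zero finite dimensional space of degree $\omega_j$, and let $\rho\le\gamma$. Then
$$\HH_n(S_\gamma;S)_\lambda=0\quad\text{for $(n+1)\gamma+n\rho\le\lambda$.}$$
\end{proposition}

\begin{proof}
Work on the product of the projective spaces $\operatorname{Proj}\Sym W_j$. Let $\mathcal M$ and $\mathcal M_j$ be the kernels of $S_\gamma\otimes\mathcal O\to\mathcal O(\gamma)$ and $W_j\otimes\mathcal O\to\mathcal O(\omega_j)$. The homology in question embeds in $\HH^1(\bigwedge^{n+1}\mathcal M\otimes\mathcal O(\mu))$, where $\mu=\lambda-(n+1)\gamma$. So it suffices to prove that $\HH^1(\mathcal M^{\otimes(n+1)}\otimes\mathcal O(\mu))=0$ for $n\rho\le\mu$.

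The bundle $\mathcal M$ is a direct summand of the kernel of $\bigotimes_jW_j^{\otimes\gamma_j}\otimes\mathcal O\to\mathcal O(\gamma)$. Evaluate one tensor factor at a time to filter this kernel by bundles $\mathcal M_j\otimes\mathcal O(\kappa)$ with $0\le\kappa$. By the K\"unneth formula, it remains to see that $\Omega(1)^{\otimes a}\otimes\mathcal O(b)$ has no higher cohomology on a projective space when $0\le a\le n+1$ and $n\le b$. This holds because $\Omega(1)$ is $1$-regular, and hence $\Omega(1)^{\otimes a}$ is $a$-regular \cite[Prop.~1.8.9]{La}.
\end{proof}

\section{The rings $C$.}

\begin{data}\label{data}
Let $C$ be a $\Lambda$-graded $\kk$-algebra, $s_1,\dots,s_r$ be homogeneous elements of $C$ of degrees $\sigma_1,\dots,\sigma_r$, and $\fs$ be the ideal that they generate. For $\beta\in\mathbb N^r$, write $s^\beta=\prod s_l^{\beta_l}$ and $\sigma(\beta)=\sum\beta_l\sigma_l$. For each $\nu\in\Lambda$ with $0\le\nu$, let $V_\nu$ be a non-zero finite dimensional subspace of $C_\nu$, with $V_0=\kk$. Assume that the following conditions hold.
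\begin{enumerate}[\rm(a)]
\item Some linear form $\ell:\Lambda\to\mathbb Z$ is positive on every $\omega_j$ and every $\sigma_l$.
\item The ring $C$ is the direct sum of the spaces $s^\beta V_\nu$, and multiplication by $s^\beta$ is injective on $V_\nu$.
\item The $\mathbb N^m$-graded algebra $K=C/\fs$ is Koszul.
\item If $0\le\lambda$ and $0\le\mu$, then $C_\lambda C_\mu=C_{\lambda+\mu}$.
\item For each $j$, at most one of the $\sigma_l$ has a positive $j$-th coordinate.
\item Each $\sigma_l^+$ has the form $\omega_j$, or $2\omega_j$, or $\omega_j+\omega_{j'}$ with $j\neq j'$. In the last case, each of $\sigma_1,\dots,\sigma_r$ has the same coordinate in position $j$ as in position $j'$.
\end{enumerate}
\end{data}

By (a) and (b), the form $\ell$ gives $C$ a positive grading with finite dimensional components; so minimal free resolutions exist and $C_0=\kk$. The ring $C$ is free over the polynomial ring $\kk[s]=\kk[s_1,\dots,s_r]$, and $K_\nu\cong V_\nu$. By (c), $C$ is Noetherian.

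\begin{example}\label{sym}
Let $X$ be a complete symmetric variety for a simply connected group $G$, with boundary divisors $X_1,\dots,X_r$ and closed orbit $Y$. We recall the following facts from \cite{DP,DS}; see also \cite{CM1,CM2,Br}.
\begin{enumerate}[\rm(i)]
\item The group $\Lambda=\Pic X$ has a basis $\omega_1,\dots,\omega_m$ such that $L_\lambda$ is globally generated exactly when $0\le\lambda$ and is ample exactly when $\rho\le\lambda$.
\item Let $s_l$ be an equation for $X_l$ and $\sigma_l$ be its class. For $0\le\nu$, there is an irreducible submodule $V_\nu$ of $\HH^0(X,L_\nu)$ which restricts isomorphically onto $\HH^0(Y,L_\nu)$. For every $\lambda\in\Lambda$,
$$\HH^0(X,L_\lambda)=\bigoplus_{\nu+\sigma(\beta)=\lambda}s^\beta V_\nu.$$
\item The $\sigma_l$ are the simple roots of the restricted root system. If $\varpi_1,\dots,\varpi_r$ are its fundamental weights, then $\sigma_l=\sum_hn_{lh}\varpi_h$, where $n_{lh}\le0$ for $l\ne h$, $n_{hh}=1$ if $2\sigma_h$ is a root, and $n_{hh}=2$ otherwise.
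\item Each $\varpi_h$ is either one basis vector $\omega_j$ or, in the exceptional case, a sum $\omega_j+\omega_{j'}$ of two distinct basis vectors. The exceptional case arises only when $2\sigma_h$ is a root. Each $\omega_j$ occurs in exactly one $\varpi_h$.
\end{enumerate}
The Cox ring $C=\bigoplus_{\lambda\in\Lambda}\HH^0(X,L_\lambda)$ satisfies Data~\ref{data}. For (a), take the degree with respect to an ample divisor. Condition (b) is (ii), and (c) follows from (ii) and \ref{flag}. Conditions (e) and (f) follow from (iii) and (iv). Condition (d) is the main theorem of \cite{CM2}: if $L$ and $L'$ are globally generated line bundles on $X$, then $\HH^0(X,L)\otimes\HH^0(X,L')\to\HH^0(X,L\otimes L')$ is onto.
\end{example}

\begin{example}\label{mat}
Let $\Phi$ be a generic, generic symmetric, or generic alternating matrix of any size. Let $P_j\subseteq\kk[\Phi]$ be the span of the $j\times j$ minors of $\Phi$ or, in the alternating case, of the $2j\times2j$ Pfaffians. Let $m$ be the largest $j$ with $P_j\ne0$. Define
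$$\sigma_l=2\omega_l-\omega_{l-1}-\omega_{l+1}\quad\text{for $1\le l\le m-1$, where $\omega_0=0$.}$$
Under the natural action of the general linear groups, $\kk[\Phi]=\bigoplus_{0\le\nu}U_\nu$. Here $U_\nu$ is the irreducible module generated by $\prod\delta_j^{\nu_j}$, and $\delta_j\in P_j$ is the leading minor or Pfaffian. It is shown in \cite{DEP,Ab,AD} that, for $0\le\lambda$,
\begin{equation}\label{DEP}
P_1^{\lambda_1}\cdots P_m^{\lambda_m}=\bigoplus_{\nu+\sigma(\beta)=\lambda}U_\nu.
\end{equation}
Grade $\kk[\Phi][z_1^{\pm1},\dots,z_m^{\pm1}]$ by the exponent of $z$. Put $s_l=z^{\sigma_l}$, $V_\nu=U_\nu z^\nu$, and $C=\bigoplus s^\beta V_\nu$. By (\ref{DEP}), $C$ is a subring and $C_\lambda=P_1^{\lambda_1}\cdots P_m^{\lambda_m}z^\lambda$ for $0\le\lambda$. Thus (b) and (d) of Data~\ref{data} hold. The ring $K$ is generated by the $V_{\omega_j}$ and retains only the Cartan components; so (c) follows from \ref{flag}. For (a), take $\ell(\omega_j)=j(2m-j)$. Conditions (e) and (f) are clear.
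\end{example}

\begin{example}\label{toric}
Let $\Lambda$ be the weight lattice of a reduced root system, with fundamental weights $\omega_j$ and simple roots $\sigma_l$. Take a Laurent polynomial ring with monomials $x^\chi z^\lambda$, for $\chi,\lambda\in\Lambda$, graded by $\lambda$. Let $V_\nu$ be spanned by the $x^\chi z^\nu$ with $\chi$ in the Weyl group orbit of $\nu$; and put $s_l=z^{\sigma_l}$ and $C=\bigoplus s^\beta V_\nu$. For $0\le\lambda$, the exponents $\chi$ in $C_\lambda$ are the weights of the irreducible representation of highest weight $\lambda$. Hence $C$ is a ring which satisfies (d). The product of two monomials survives in $K$ exactly when their exponents lie in a common closed chamber. So $K$ is the Stanley--Reisner ring of the Coxeter complex, which is a flag complex; and therefore $K$ is Koszul. The other conditions are clear. The ring $\bigoplus_{0\le q}C_{q\gamma}$ is the toric ring of the Weyl polytope of $\gamma$, taken with respect to the root lattice.
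\end{example}

\section{The ideal generated by $C_{\omega_j}$ and its resolution.}\label{S4}

In this section and the next, $j$ is fixed, $\omega=\omega_j$, and $\fb$ is the ideal of $C$ generated by $C_\omega$. For $0\le\nu$, let
$$B(\nu)=\{\beta\in\mathbb N^r\mid\omega\le\nu+\sigma(\beta)\}.$$

\begin{observation}\label{free}
Adopt Data~{\rm\ref{data}}. Each non-empty set $B(\nu)$ has a least element $b(\nu)$, and
$$\fb=\bigoplus_{B(\nu)\neq\emptyset}\kk[s]\,s^{b(\nu)}V_\nu.$$
In particular, $\fb$ is a free $\kk[s]$-module.
\end{observation}

\begin{proof}
Let $\beta''$ be the coordinatewise minimum of two elements $\beta$ and $\beta'$ of $B(\nu)$. Fix a coordinate $h$ of $\Lambda$. By \ref{data}(e), at most one $\sigma_l$ is positive in position $h$; and, if there is one, then we may assume that $\beta''_l=\beta_l$. It follows that $\sigma(\beta)_h\le\sigma(\beta'')_h$. Thus $\beta''\in B(\nu)$, and $b(\nu)$ exists.

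If $\beta\in B(\nu)$, then \ref{data}(d) gives
$$s^\beta V_\nu\subseteq C_{\nu+\sigma(\beta)}=C_\omega C_{\nu+\sigma(\beta)-\omega}\subseteq\fb.$$
Conversely, $\fb$ is generated over $\kk[s]$ by the spaces $C_\omega V_{\mu}\subseteq C_{\mu+\omega}$, with $0\le\mu$; and every summand $s^\beta V_\nu$ of $C_{\mu+\omega}$ has $\beta\in B(\nu)$.
\end{proof}

\begin{definition}
For $\beta\in\mathbb N^r$, let $\alpha(\beta)=(\sigma(\beta)-\omega)^+$ and
$$\mathcal U(\beta)=\{\lambda\in\Lambda\mid\sigma(\beta')^+\le\lambda\text{ for some non-zero $\beta'\in\mathbb N^r$ with $\beta'\le\beta$}\}.$$
Notice that if $\lambda\in\mathcal U(\beta)$ and $\lambda\le\lambda'$, then $\lambda'\in\mathcal U(\beta)$.
\end{definition}

\begin{observation}\label{small}
Adopt Data~{\rm\ref{data}} and let $\beta\in\mathbb N^r$.
\begin{enumerate}[\rm(a)]
\item Every minimal element $u$ of $\mathcal U(\beta)$ satisfies $u\le2\rho$.
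\item If $\alpha(\beta)\notin\mathcal U(\beta)$, then $\alpha(\beta)\le\rho$.
\end{enumerate}
\end{observation}

\begin{proof}
Suppose that $\beta'\le\beta$, that $\alpha(\beta')\le\lambda$, and that $\lambda$ and $\sigma(\beta')$ are both at least $2$ in some position $h$. We claim that $\sigma_l^+\le\lambda$ for some $l$ with $0<\beta_l$. Indeed, some $\sigma_l$ with $0<\beta'_l$ is positive in position $h$. If $\sigma_l^+\le2\omega_h$, then the claim holds. Otherwise, \ref{data}(f) gives $\sigma_l^+=\omega_h+\omega_{h'}$ and $\sigma(\beta')_{h'}=\sigma(\beta')_h$. In this case, $1\le\sigma(\beta')_{h'}-1\le\lambda_{h'}$, and the claim holds again.

The element $\sigma_l^+$ of the claim belongs to $\mathcal U(\beta)$ and is at most $2\rho$. If a minimal element $u=\sigma(\beta')^+$ has a coordinate which is at least $2$, then the claim forces $u=\sigma_l^+$. This proves (a). If $\alpha(\beta)$ has a coordinate which is at least $2$, then the claim, with $\beta'=\beta$, puts $\alpha(\beta)$ in $\mathcal U(\beta)$. This proves (b).
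\end{proof}

\begin{lemma}\label{key}
Adopt Data~{\rm\ref{data}}. Let
$$\mathbb F:\quad\cdots\to F_2\to F_1\to F_0=C_\omega\otimes C$$
be the minimal free resolution of the $C$-module $\fb(\omega)$. Then $F_n$ is a direct sum of modules $C(-e)$ with
$$0\le e\le(n+1)\rho.$$
\end{lemma}

\begin{proof}
Let $N=(\fb/\fs\fb)(\omega)$. Both $C$ and $\fb$ are free over $\kk[s]$; so $\mathbb F\otimes_CK$ is the minimal free resolution of $N$ over $K$. We must bound the degrees of $\Tor_n^K(N,\kk)$.

Filter $N$ by the images of the ideals $\fb\cap\fs^h$. The filtration is finite in each degree. Its $h$-th quotient is, up to the shift by $\omega$, a subquotient of the $K$-module
$$\fs^h/\fs^{h+1}=\bigoplus_{|\beta|=h}s^\beta K.$$
The ideals $\fb$, $\fs\fb$, and $\fs^h$ are all sums of spaces $s^\beta V_\nu$. By Observation~\ref{free}, the $h$-th quotient is therefore the direct sum, over $|\beta|=h$, of the $K$-modules
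$$N^\beta=\bigoplus_{b(\nu)=\beta}s^\beta K_\nu,$$
where $N^\beta$ is a subquotient of $s^\beta K$. The summand $s^\beta K_\nu$ has degree
$$\lambda=\nu+\sigma(\beta)-\omega.$$
It suffices to bound the degrees of $\Tor^K_n(N^\beta,\kk)$ for each $\beta$ with $N^\beta\ne0$.

Fix such a $\beta$ and write $\alpha=\alpha(\beta)$. The two conditions $0\le\nu$ and $\beta\in B(\nu)$ together say that $\alpha\le\lambda$. Given these conditions, $\beta$ fails to be the least element of $B(\nu)$ exactly when $0\le\lambda-\sigma(\beta')$ for some non-zero $\beta'\le\beta$; that is, exactly when $\lambda\in\mathcal U(\beta)$. Since $N^\beta\neq0$, the vector $\alpha$ is not in $\mathcal U(\beta)$. Let $u_1,\dots,u_c$ be the minimal elements of $\mathcal U(\beta)$. Observation~\ref{small} gives
\begin{equation}\label{bounds}
\alpha\le\rho\quad\text{and}\quad u_1,\dots,u_c\le2\rho.
\end{equation}

Let $D$ be the free $K$-module $(s^\beta K)(\omega)$. Its generator has degree $\sigma(\beta)-\omega\le\alpha$. We have shown that
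$$N^\beta\cong D_{\ge\alpha}\big/\big(D_{\ge\alpha\vee u_1}+\dots+D_{\ge\alpha\vee u_c}\big).$$
For $T\subseteq\{1,\dots,c\}$, let $\alpha_T$ be the coordinatewise maximum of $\alpha$ and the $u_a$ with $a\in T$. The signed inclusions form a sequence
\begin{equation}\label{taylor}
\cdots\to\bigoplus_{|T|=2}D_{\ge\alpha_T}\to\bigoplus_{|T|=1}D_{\ge\alpha_T}\to D_{\ge\alpha}\to N^\beta\to0.
\end{equation}
As with the Taylor complex, this sequence is exact. Indeed, in a degree $\lambda$ with $\alpha\le\lambda$, the part which precedes $N^\beta$ is the tensor product of $D_\lambda$ and the augmented chain complex of the simplex on $\{a\mid u_a\le\lambda\}$.

Each $D_{\ge\alpha_T}$ is a shift of a truncation of $K$. Apply \ref{hyper} and Proposition~\ref{trunc} to (\ref{taylor}). Every degree $e$ of $\Tor_n^K(N^\beta,\kk)$ has the form
$$e=\alpha_T+\kappa,\quad\text{with $0\le\kappa$ and $|\kappa|=n-|T|$.}$$
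So $0\le e$. Now use (\ref{bounds}). If $T$ is empty, then $e\le\rho+n\rho$. If $T$ is not empty, then $e\le2\rho+(n-1)\rho$.
\end{proof}

\section{The Koszul homology of $C$ with respect to $C_{\omega_j}$.}\label{S5}

Assertion (b) below sharpens the case $n=1$ of (a). This sharpening is what produces quadrics for every ample line bundle.

\begin{proposition}\label{kos}
Adopt Data~{\rm\ref{data}} and let $\omega=\omega_j$.
\begin{enumerate}[\rm(a)]
\item If $2n\rho+(n+1)\omega\le\lambda$, then $\HH_n(C_\omega;C)_\lambda=0$.
\item If $2\rho+\omega\le\lambda$, then $\HH_1(C_\omega;C)_\lambda=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). Write $H_n$ for $\HH_n(C_\omega;C)$. By \ref{data}(d), $H_0=C/\fb$ vanishes in all degrees which are at least $\omega$. We induct on $n$. Tensor the Koszul complex with a free resolution of $C/\fb$ to obtain a spectral sequence
$$E^2_{a,b}=\Tor^C_a(H_b,C/\fb)\ \Longrightarrow\ \HH_{a+b}(C_\omega;C/\fb).$$
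The ideal $\fb$ annihilates $H_n$; so $E^2_{0,n}=H_n$. The abutment
$$\textstyle\HH_n(C_\omega;C/\fb)_\lambda=\bigwedge^nC_\omega\otimes(C/\fb)_{\lambda-n\omega}$$
is zero. No differential leaves position $(0,n)$. Hence it suffices to prove that $E^2_{a,n-a+1}$ vanishes in degree $\lambda$ for $2\le a\le n+1$.

The $a$-th module in the resolution of $C/\fb$ is $F_{a-1}(-\omega)$. By Lemma~\ref{key}, $(E^2_{a,n-a+1})_\lambda$ is a subquotient of a sum of spaces $(H_{n-a+1})_{\lambda-\omega-e}$ with $e\le a\rho$. Since $2\le a$,
$$2(n-a+1)\rho+(n-a+2)\omega\le(2n-a)\rho+n\omega\le\lambda-\omega-e.$$
These spaces are zero by induction.

\medskip\noindent(b). Let $Z$ be the kernel of $F_0=C_\omega\otimes C\to\fb(\omega)$, and $Z'\subseteq Z$ be the module of Koszul boundaries. Put $Q=Z/Z'$, so that $Q_\mu=(H_1)_{\mu+\omega}$. Lemma~\ref{key} shows that $Z$ is generated in degrees $e$ with $0\le e\le2\rho$. We claim that
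\begin{equation}\label{swap}
Z_e=Z'_e+(\fs Z)_e\quad\text{whenever $2\le e_j$.}
\end{equation}

First we show that $\HH_1(C_\omega;K)_{e+\omega}=0$ for such $e$. Write $K=\Sym(\bigoplus_hK_{\omega_h})/J$. A basis of $K_\omega$ is a regular sequence of variables; hence
$$\HH_1(K_\omega;K)_{e+\omega}\cong J_{e+\omega}/K_\omega J_e.$$
This space is zero, because $J$ is generated by quadrics and the $j$-th coordinate of $e+\omega$ is at least $3$. The kernel $W$ of $C_\omega\to K_\omega$ acts on $K$ as zero. So its only contribution to $\HH_1(C_\omega;K)_{e+\omega}$ is $W\otimes(K/K_\omega K)_e$, and this is zero as well.

It follows that each element of $Z_e$ is congruent to an element of $Z'_e$ modulo $\fs F_0$. The module $F_0/Z$ is free over $\kk[s]$, by Observation~\ref{free}; hence $Z\cap\fs F_0=\fs Z$. This proves (\ref{swap}).

By (\ref{swap}) and Nakayama's lemma, $Q$ is generated in degrees $e\le2\rho-\omega$. If $2\rho\le\mu$, then $\omega\le\mu-e$ for each such $e$; and so $C_{\mu-e}\subseteq\fb$. Since $\fb Q=0$, we conclude that $Q_\mu=0$.
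\end{proof}

\section{The syzygies of the rings $\bigoplus_qC_{q\gamma}$.}\label{S6}

We first approximate $C$ by free modules over a polynomial ring. Theorem~\ref{main} then follows from this approximation, Proposition~\ref{green}, and Lemma~\ref{key}.

\begin{definition}\label{virt}
Adopt Data~\ref{data}. Let $S$ be the $\Lambda$-graded polynomial ring $\Sym(C_{\omega_1}\oplus\dots\oplus C_{\omega_m})$. Put
$$d_0=0,\qquad d_1=2,\qquad\text{and}\qquad d_n=3n\quad\text{for $2\le n$.}$$
Starting with $Y_0=C$, define $S$-modules by
$$E_n=(Y_n)_{d_n\rho}\otimes S(-d_n\rho)\quad\text{and}\quad Y_{n+1}=\ker(\pi_n:E_n\to Y_n),$$
where $\pi_n$ is multiplication. In particular, $Y_1$ is the kernel of $S\to C$.
\end{definition}

\begin{lemma}\label{onto}
The map $\pi_n$ is onto in every degree $\mu$ with $d_n\rho\le\mu$.
\end{lemma}

\begin{proof}
The case $n=0$ follows from \ref{data}(d). Let $1\le n$ and assume the result for all smaller indices. Fix $\omega=\omega_j$ and $\mu$ with $d_n\rho\le\mu$, and put $\lambda=\mu+\omega$. It suffices to prove that $(Y_n)_\lambda=S_\omega(Y_n)_\mu$. This is the case $a=n$ of the assertion
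\begin{equation}\label{ladder}
\HH_{n-a}(S_\omega;Y_a)_\lambda=0\quad\text{for $0\le a\le n$.}
\end{equation}
The case $a=0$ of (\ref{ladder}) is Proposition~\ref{kos}; use (b) if $n=1$ and (a) if $2\le n$.

Suppose that (\ref{ladder}) holds for some $a<n$. All of the Koszul homology $\HH_\bullet(S_\omega;E_a)_\lambda$ vanishes, because $E_a$ is free and $d_a<\lambda_j$. Also, $n-a\le d_n-d_a$; so
$$d_a\rho\le\mu-(n-a)\omega=\lambda-(n-a+1)\omega,$$
and $\pi_a$ is onto in this degree. Observation~\ref{chase}(a) gives (\ref{ladder}) for $a+1$.
\end{proof}

\begin{theorem}\label{main}
Adopt Data~{\rm\ref{data}}. Let $p$ be a positive integer, $\gamma$ be an element of $\Lambda$ with $p\rho\le\gamma$, and $R$ be the standard graded algebra $\bigoplus_{0\le q}C_{q\gamma}$. For $\mu\in\Lambda$, let $M^\mu$ be the graded $R$-module $\bigoplus_{0\le q}C_{\mu+q\gamma}$.
\begin{enumerate}[\rm(a)]
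\item The algebra $R$ has property $N_p$. In particular, it is defined by quadrics.
\item For every $i$, $\Tor_i^{\Sym R_1}(R,\kk)$ is concentrated in degrees at most $3i$.
\item If $0\le\mu$, then $t_i(M^\mu)\le2i$ for all $i$.
\item If $2\le p$, then $R$ is Koszul, and $M^\mu$ has a linear resolution over $R$ whenever $0\le\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) and (b). Fix positive integers $i$ and $q$ which satisfy
\begin{equation}\label{crit}
d_n+i-n\le(q+n-1)p\quad\text{for $0\le n\le i$.}
\end{equation}
We prove that $\Tor_i^{\Sym R_1}(R,\kk)_{i+q}=0$. Let $\lambda=(i+q)\gamma$. For $0\le n\le i$, inequality (\ref{crit}) gives
$$(i-n+1)\gamma+(i-n)\rho\le\lambda-d_n\rho.$$
Hence $\HH_{i-n}(S_\gamma;E_n)_\lambda=0$, by Proposition~\ref{green}. The same inequality gives $d_n\rho\le\lambda-(i-n)\gamma$; so $\pi_n$ is onto in degree $\lambda-(i-n)\gamma$, by Lemma~\ref{onto}. Apply Observation~\ref{chase}(b) for $n=i,i-1,\dots,0$, in turn, to see that $\HH_{i-n}(S_\gamma;Y_n)_\lambda=0$. In particular, $\HH_i(S_\gamma;C)_\lambda=0$.

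The map $S_\gamma\to C_\gamma$ is onto and its kernel acts on $C$ as zero. Therefore
$$\Tor_i^{\Sym R_1}(R,\kk)_{i+q}=\HH_i(C_\gamma;C)_\lambda$$
is a direct summand of $\HH_i(S_\gamma;C)_\lambda$, and it vanishes.

It remains to check (\ref{crit}). For (a), let $i\le p$ and $2\le q$. If $n\le p$, then $d_n\le n(p+1)$. Hence
$$d_n+i-n\le np+p\le(q+n-1)p.$$
For (b), let $2i+1\le q$. Then $d_n+i-n\le2n+i\le2i+n\le q+n-1$.

\medskip\noindent(c) and (d). Let $c=1$ if $2\le p$, and $c=2$ if $p=1$. In either case,
\begin{equation}\label{slope}
(n+1)\rho\le cn\gamma\quad\text{for $1\le n$.}
\end{equation}
We prove that
\begin{equation}\label{rate}
t_i(M^\mu)\le ci\quad\text{for all $i$ and all $\mu$ with $0\le\mu$.}
\end{equation}
This is sufficient, because the maximal homogeneous ideal of $R$ is $M^\gamma(-1)$.

The case $i=0$ of (\ref{rate}) is \ref{data}(d). Let $1\le i$ and assume (\ref{rate}) for all smaller indices. Taking $\mu=\gamma$, we obtain
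\begin{equation}\label{field}
t_a(\kk)\le ca\quad\text{for $0\le a\le i$.}
\end{equation}
We now induct on $|\mu|$. The module $M^0=R$ is free. Assume that $0\le\mu$ and $t_i(M^\mu)\le ci$, and let $\omega=\omega_j$. By \ref{data}(d), $\fb(\omega)_\lambda=C_{\lambda+\omega}$ for $0\le\lambda$. So the components of the resolution $\mathbb F$ of Lemma~\ref{key} in the degrees $\mu+q\gamma$, with $0\le q$, form an exact sequence of $R$-modules
$$\cdots\to D_2\to D_1\to C_\omega\otimes M^\mu\to M^{\mu+\omega}\to0.$$
Here $D_n$ is a direct sum of modules $M^{\mu-e}$ with $e\le(n+1)\rho$. By \ref{hyper}, it suffices to show that $t_{i-n}(M^{\mu-e})\le ci$ for $1\le n\le i$ and each such $e$.

Put $\mu'=\mu-e+cn\gamma$. Then $0\le\mu'$, by (\ref{slope}); and there is an exact sequence
$$0\to M^{\mu'}(-cn)\to M^{\mu-e}\to Q\to0,$$
where $Q$ has finite length and lives in degrees less than $cn$. The induction on $i$ gives $t_{i-n}(M^{\mu'}(-cn))\le c(i-n)+cn$. Filter $Q$ by shifts of $\kk$ and use (\ref{field}) to obtain the same bound for $t_{i-n}(Q)$. This completes the proof of (\ref{rate}).
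\end{proof}

The first corollary contains (\ref{P1}), (\ref{P2}), and (\ref{P3}).

\begin{corollary}\label{cor-sym}
Let $X$ be a complete symmetric variety and $L$ be a tensor product of $p$ ample line bundles on $X$, with $1\le p$. Then $\bigoplus_{0\le q}\HH^0(X,L^q)$ has property $N_p$, and its $i$-th syzygies are generated in degrees at most $3i$. If $2\le p$, then this ring is Koszul.
\end{corollary}

\begin{proof}
The class $\gamma$ of $L$ satisfies $p\rho\le\gamma$. Apply Theorem~\ref{main} to Example~\ref{sym}.
\end{proof}

We return to (\ref{P4}). Let $I$ be an ideal of a polynomial ring which is generated by forms of one degree. The Rees algebra of $I$ is of \emph{fiber type} if it is defined by the equations of $\Sym(I)$ together with the equations of the special fiber ring of $I$.

\begin{corollary}\label{cor-mat}
Let $\Phi$ be a generic, generic symmetric, or generic alternating matrix, and $I_j$ be the ideal generated by the space $P_j$ of Example~{\rm\ref{mat}}. Let $I=I_1^{\gamma_1}\cdots I_m^{\gamma_m}$, where $1\le p\le\gamma_j$ for all $j$.
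\begin{enumerate}[\rm(a)]
\item The special fiber ring of $I$ has property $N_p$, and its $i$-th syzygies are generated in degrees at most $3i$. If $2\le p$, then this ring is Koszul.
\item The Rees algebra of $I$ is of fiber type.
\end{enumerate}
\end{corollary}

\begin{proof}
The special fiber ring is $\bigoplus_{0\le q}C_{q\gamma}$; so (a) is a case of Theorem~\ref{main}.

The Rees algebra is the bigraded ring $\bigoplus_{0\le a,q}C_{a\omega_1+q\gamma}$. Consider the surjections
$$\kk[\Phi]\otimes\Sym(S_\gamma)\to\bigoplus_{0\le a,q}S_{a\omega_1+q\gamma}\to\bigoplus_{0\le a,q}C_{a\omega_1+q\gamma}.$$
Both maps are bijective for $q=0$. Apply \ref{flag} to a product of projective spaces to see that the kernel of the first map is generated in the bidegrees $(1,1)$ and $(0,2)$. The kernel of the second map is $\bigoplus(Y_1)_{a\omega_1+q\gamma}$. Since $2\rho\le2\gamma$, Lemma~\ref{onto} gives
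$$(Y_1)_{a\omega_1+q\gamma}=S_{a\omega_1+(q-2)\gamma}\,(Y_1)_{2\gamma}\quad\text{for $2\le q$.}$$
Thus the Rees algebra is defined in the bidegrees $(a,1)$ and $(0,2)$. This remains true when $S_\gamma$ is replaced by its quotient $C_\gamma$. The equations of bidegree $(a,1)$ are equations of $\Sym(I)$, and those of bidegree $(0,2)$ are equations of the special fiber ring.
\end{proof}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item The number of ample factors in Corollary~\ref{cor-sym} must grow linearly with $p$. Indeed, $\mathbb P^2$ is a complete symmetric variety, and $\mathcal O_{\mathbb P^2}(d)$ fails $N_{3d-2}$ for $3\le d$; see \cite{OP}.
\item One can not replace ``ample'' by ``globally generated''. For a generic $4\times4$ matrix and $\gamma=\omega_2$, the ring $R$ is the algebra of $2\times2$ minors, which has minimal cubic equations \cite{BCV}.
\item Theorem~\ref{main} also applies to the Weyl polytopes of Example~\ref{toric}. In that setting, the assertion about quadrics is due to Gashi and Schedler \cite{GS}.
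\item We have not decided whether $R$ is Koszul when $p=1$. In this case Theorem~\ref{main} gives only $t_2(\kk)\le2$ and $t_i(\kk)\le2i-1$ for $1\le i$.
\end{enumerate}
\end{remarks}

\end{document}
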